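# Exactly unbiased and optimal use of non-concurrent controls in platform trials with interim analyses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Period-adjusted regression lets a late-entering arm of a platform trial borrow non-concurrent controls, but it is biased when arms can stop early. Krotka, Posch and Bofill Roig computed this bias for two arms and one interim analysis, and proposed estimators that reduce it. We treat normal outcomes with any number of arms and any number and timing of interim analyses. We derive the bias, determine when it can be removed conditionally on the interim decisions, and show that it can always be removed marginally by a minimax unbiased estimator. Our main result characterizes the trials in which one minimax unbiased estimator has uniformly smallest variance. The two-arm design is such a trial, and its optimal estimator has a closed form. We also bound the share of the gain from borrowing that survives the interim analysis.

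## 1 Introduction

In a platform trial, experimental arms enter at different times and share a control group. Controls recruited before an arm entered can improve the estimate of its effect, provided that time trends are accounted for. The usual frequentist approach is a regression model with one effect per period [1–3]. For a recent account of the estimands and estimators involved, see [4].

Krotka, Posch and Bofill Roig [5] showed that an interim analysis of one arm biases the regression estimator for another. They considered two arms and two periods, with the first arm analysed when the second enters. They derived the marginal and conditional bias and, following Whitehead [6], subtracted plug-in estimates of it. Some bias remained in their simulations. They left open the case of more arms, other timings, and interim analyses of all arms.

Exactly unbiased estimation is well developed for other sequential designs. Emerson and Fleming [7] applied the Rao–Blackwell theorem to the first-stage mean, and this idea has been extended to secondary parameters [8] and to several treatments [9]. The estimator is optimal among unbiased estimators that do not depend on analyses that never took place, but a uniformly minimum variance unbiased estimator (UMVUE) need not exist [10, 11]. Conditionally unbiased estimators are available after treatment selection [12, 13], although they can fail to exist without further data [14]. Marschner [15] relates conditional bias to the information carried by the realized design. Chen and Andrews [16] derive optimal conditional confidence intervals for batched experiments.

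We give a general bias formula (Theorem 1), an existence criterion for conditionally unbiased estimators (Theorem 2), and a minimax unbiased estimator for every design (Theorem 3). These results adapt the score identity and the Rao–Blackwell constructions of the work just cited. The main result is Theorem 4. It gives a necessary and sufficient condition for one minimax unbiased estimator to be uniformly best. The competitors need not be conditionally unbiased or equivariant, and they may depend on all the planned stopping rules. In the design of [5], the theorem identifies the best unbiased estimator among all that are never less precise than the concurrent comparison.

Section 2 describes the trials, Section 3 treats the bias, and Section 4 the estimators. Section 5 evaluates their efficiency in the two-arm design, and Section 6 discusses limitations. Proofs are in the appendices.

## 2 Design Setting

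Consider experimental arms $1,\dots,K$, a control arm $0$, and periods $1,\dots,S$. The control recruits in every period, and each experimental arm is planned to recruit in a run of consecutive periods. A *cell* $(i,s)$ is a planned arm–period pair, with sample size $n_{is}>0$. As in [5], the cell means are independent, with known $\sigma^2$ and
$$
\bar y_{is}\sim N(\theta_i+\tau_s,\ \sigma^2/n_{is}),\qquad \theta_0=0 .
$$
The parameter $\beta=(\theta_1,\dots,\theta_K,\tau_1,\dots,\tau_S)$ is unrestricted. We estimate $\theta_k$ for a fixed arm $k$.

A *look* $\ell$ is an interim analysis of one arm $j(\ell)$, held at the end of one of its periods other than the last. An arm has at most one look per period. The statistic $X_\ell$ is the inverse-variance weighted mean of the differences $\bar y_{j(\ell)s}-\bar y_{0s}$ over that arm's periods so far, and $\sigma_\ell^2$ is its variance.

An arm that reaches the look *passes* it if $X_\ell\in C_\ell=[a_\ell,b_\ell]$, and stops otherwise. Here $a_\ell<b_\ell$, and at least one of the two bounds is finite. Stopping an arm does not change the sample sizes of the others. Any arm, including arm $k$, may have looks.

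Passing a look *releases* the arm's cells up to its next look or its planned end. Cells that need no release are *guaranteed*. The random set $\mathbf B$ of passed looks is the *path* of the trial. The possible paths range from $\emptyset$ to the set $\mathcal L$ of all looks. The *cells of a path* $B$ are the guaranteed cells and those released by the looks in $B$. We write $A_B=\{\mathbf B=B\}$.

We regard the vector $y$ of all planned cell means as generated in advance. An *estimator* is a function of $y$ that, on each $A_B$, depends only on the cells of $B$. Except in Theorem 2, estimators are assumed to have finite variance for every $\beta$.

### 2.1 Regression model with period adjustment

Let $\tilde\beta^B$, with components $\tilde\theta_j^B$ and $\tilde\tau_s^B$, be the least squares estimator computed from the cells of a fixed path $B$. Write $V^B$ for its covariance matrix and $J^B=(V^B)^{-1}$. Indices $j,k$ of these matrices refer to treatment effects. The regression estimator of [1–3] is $\tilde\theta_k=\tilde\theta_k^{\mathbf B}$.

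For fixed $B$, the statistic $\tilde\beta^B$ is complete and sufficient for the cells of $B$. If a linear function $W$ of these cells is unbiased for a component $\beta_i$, then
$$
W-\tilde\beta_i^B \text{ is independent of }\tilde\beta^B,\qquad \operatorname{Cov}(W,\tilde\beta^B)=V^Be_i. \tag{1}
$$

We put $T_0=\tilde\theta_k^{\emptyset}$ and $V_0=V^\emptyset_{kk}$. The estimator $T_0$ uses only guaranteed cells and is therefore unbiased. If arm $k$ has no looks, $T_0$ is at least as precise as the concurrent comparison.

A look is *informative* if adding the cells it releases to the guaranteed cells reduces the variance of the least squares estimator of $\theta_k$.

## 3 Bias of the regression estimator

Let $f_\ell$ be the density of $X_\ell$, with $f_\ell(\pm\infty)=0$. Let $\mathbf B_\ell^+$ and $\mathbf B_\ell^-$ be the paths obtained when $X_\ell$ is replaced by a value inside and outside $C_\ell$, respectively, and all other interim statistics are unchanged. For $j=j(\ell)$, define
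$$
\Gamma_\ell(c)=f_\ell(c)\,E\Big[V^{\mathbf B_\ell^+}_{jk}-V^{\mathbf B_\ell^-}_{jk}\ \Big|\ X_\ell=c\Big].
$$

**Theorem 1.** *The conditional and marginal biases are*
$$
E[\tilde\theta_k-\theta_k\mid A_B]=\sum_{j=1}^K V^B_{jk}\,\frac{\partial\log P(A_B)}{\partial\theta_j}, \tag{2}
$$
$$
E[\tilde\theta_k-\theta_k]=\sum_{\ell\in\mathcal L}\{\Gamma_\ell(a_\ell)-\Gamma_\ell(b_\ell)\}. \tag{3}
$$

Each boundary thus contributes its density, multiplied by the change in covariance between the two arms' estimates when the arm continues.

Futility stopping need not bias the estimate upwards. Suppose that there are two periods, that arm $k$ recruits only in the first, and that the only other arm has a futility look at the end of it. Continuation then lowers the covariance, so (3) is negative.

## 4 Estimators that remove the bias

### 4.1 Conditionally unbiased estimation

Fix a path $B$. For each look performed on this path, let $I_\ell=C_\ell$ if it was passed, and let $I_\ell$ be the complement of $C_\ell$ otherwise. Put $\zeta_\ell=X_\ell-\tilde\theta^B_{j(\ell)}$. By (1), $\zeta$ is a centred normal vector with known covariance, and
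$$
p_B(t):=P(A_B\mid \tilde\beta^B=t)=P\big(t_{j(\ell)}+\zeta_\ell\in I_\ell\text{ for every performed }\ell\big).
$$
Call a performed look *efficient on $B$* if $\zeta_\ell=0$, that is, if $\sigma^2_\ell=V^B_{j(\ell)j(\ell)}$.

**Theorem 2.** *An integrable estimator of $\theta_k$ that is unbiased conditionally on $A_B$ exists if and only if $V^B_{j(\ell)k}=0$ for every look that is efficient on $B$. In that case*
$$
\hat\theta^{C}_k=\tilde\theta_k^B-\partial_v\log p_B(\tilde\beta^B),\qquad v=V^Be_k, \tag{4}
$$
*is conditionally unbiased, where $\partial_v$ is the derivative along $v$. It has uniformly minimum conditional variance, possibly infinite, among all such estimators.*

The correction in (4) has the form of the bias (2). The difference from a plug-in correction is that the probability of the path is computed conditionally on the regression estimate.

### 4.2 Marginally unbiased estimation

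Marginal unbiasedness can always be achieved. Define
$$
\hat\theta_k^{M}=E[T_0\mid \mathbf B,\tilde\beta^{\mathbf B}].
$$
On $A_B$, with $R=T_0-\tilde\theta^B_k$, this equals
$$
\tilde\theta_k^B+\frac{E\big[R\,\mathbf 1\{t_{j(\ell)}+\zeta_\ell\in I_\ell\text{ for every performed }\ell\}\big]}{p_B(t)}\bigg|_{t=\tilde\beta^B}.
$$
This is a ratio of normal integrals, because $(R,\zeta)$ is centred normal with known covariance.

**Theorem 3.** *The estimator $\hat\theta_k^M$ is unbiased and has variance at most $V_0$. The inequality is strict for every $\beta$ if some look is informative. Every unbiased estimator $T$ satisfies $\sup_\beta\operatorname{Var}_\beta T\ge V_0$.*

The *minimax unbiased* estimators are therefore exactly the unbiased estimators whose variance never exceeds $V_0$.

### 4.3 Uniformly optimal estimation

Call a minimax unbiased estimator *best* if it has the smallest variance in this class for every $\beta$. Let $B_\ell$ be the smallest path containing $\ell$, and let $M_\ell$ be the largest path not containing $\ell$.

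**Theorem 4.**

*(a) A UMVUE of $\theta_k$ exists if and only if no look is informative. It is then $T_0$.*

*(b) Suppose that some look is informative. A best minimax unbiased estimator exists if and only if exactly one look $\ell$ is informative and, with $j=j(\ell)$,*
$$
\text{(i)}\quad \sigma_\ell^2=V^{M_\ell}_{jj},\qquad\qquad
\text{(ii)}\quad V^{B_\ell}_{jj}=V^{\mathcal L}_{jj}\ \text{ and }\ V^{B_\ell}_{kk}=V^{\mathcal L}_{kk}.
$$

*(c) In that case the best estimator equals $T_0$ if $\ell$ is not passed. If $\ell$ is passed, it equals*
$$
\tilde\theta_k+\big(V^{M_\ell}_{jk}-V^{\mathcal L}_{jk}\big)\frac{p'(\tilde\theta_j)}{p(\tilde\theta_j)},\qquad p(t)=P(\ell\in\mathbf B\mid\tilde\theta_j^{\mathcal L}=t). \tag{5}
$$
*It is admissible among all unbiased estimators.*

Condition (i) says that the interim estimate cannot be improved by any data obtainable without passing $\ell$. Condition (ii) says that, once $\ell$ is passed, no further release changes the estimates for arms $j$ and $k$. Both are checked from the planned sample sizes alone. For example:

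- A best estimator exists in the design of [5]. It still exists if Arm 1 has any number of additional looks before Arm 2 enters.
- None exists if another arm is planned to recruit both just before and just after an informative look (Lemma 3(b)). This covers an informative look at Arm 1 during the recruitment of Arm 2.
- None exists if two earlier arms each have their first look when arm $k$ enters, since both looks are informative.
- For $K=1$ and two stages, the Emerson–Fleming estimator is the best minimax unbiased estimator. With three or more stages there is none.

## 5 Efficiency in the two-arm design

In the design of [5], Arm 1 recruits in periods 1 and 2 and has a look after period 1. Arm 2 recruits in period 2, and $k=2$. Put
$$
X=\bar y_{11}-\bar y_{01},\qquad Y=\bar y_{12}-\bar y_{02},\qquad D=\bar y_{22}-\bar y_{02}.
$$
Let $v_1=\operatorname{Var}X$, $v_2=\operatorname{Var}Y$ and $\varrho=\sigma^2/\{n_{02}(v_1+v_2)\}$. Arm 1 continues on the event $F=\{c_F\le X/\sqrt{v_1}\le c_E\}$.

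Here $T_0=D$ is the concurrent comparison. On $F$,
$$
\tilde\theta_2=D-\varrho(Y-X),\qquad \tilde\theta_1=\frac{v_2X+v_1Y}{v_1+v_2}.
$$
Moreover, $V^{\emptyset}_{12}=0$ and $V^{\mathcal L}_{12}=\varrho v_1$. With $\delta_1=\theta_1/\sqrt{v_1}$, formula (3) reduces to the bias $\varrho\sqrt{v_1}\{\phi(c_F-\delta_1)-\phi(c_E-\delta_1)\}$ found in [5].

The estimators of Theorems 2, 3 and 4 coincide. They equal $D$ if Arm 1 stops, and otherwise
$$
\boxed{\ \hat\theta_2=\tilde\theta_2-\varrho\sqrt{v_1+v_2}\;\frac{\phi(z_F)-\phi(z_E)}{\Phi(z_E)-\Phi(z_F)},\qquad z_\bullet=\frac{\sqrt{v_1+v_2}}{v_1}\big(c_\bullet\sqrt{v_1}-\tilde\theta_1\big).\ } \tag{6}
$$
Equivalently, $\hat\theta_2=D-\sigma^2(Y-\hat\theta_1^C)/(n_{02}v_2)$. The estimator $\hat\theta_1^C$ is one of those that [5] inserts into the nonlinear bias function. Using it linearly removes the bias exactly.

Without an interim analysis, borrowing reduces the variance by $G=\varrho^2(v_1+v_2)$. The next result bounds the part of this gain that remains. Put $\kappa=\operatorname{Var}(X\mid F)/v_1$ and $r=v_2/v_1$.

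**Proposition 5.** *For all parameter values,*
$$
\kappa\ \le\ \frac{\operatorname{Var}D-\operatorname{Var}(\hat\theta_2\mid F)}{G}\ \le\ \frac{\kappa(1+r)}{1+\kappa r}.
$$
*The upper bound holds for every unbiased estimator whose variance never exceeds $\operatorname{Var}D$. The two bounds agree in the limit $r\to0$.*

As an example, take equal cell sizes, futility stopping only, $c_F=0$ and $\theta_1=0$. Then $G=\operatorname{Var}(D)/8$ and $\kappa=1-2/\pi$. The retained share lies between $1-2/\pi\approx0.36$ and $(\pi-2)/(\pi-1)\approx0.53$. When Arm 1 continues, (6) therefore lowers the variance by between 4.5% and 6.7%, compared with 12.5% in a trial without the look.

## 6 Discussion

Interim analyses do not prevent exactly unbiased borrowing, but they reduce its benefit. In the two-arm design this loss cannot be avoided by a different bias correction. Any unbiased estimator that improves on (6) at some parameter value is worse than the concurrent comparison at another.

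In larger platforms a uniformly best estimator exists only under the restrictive conditions of Theorem 4. Otherwise $\hat\theta_k^M$ remains minimax unbiased, but we do not claim that it is admissible. The estimator $\hat\theta_k^C$ is the appropriate choice when unbiasedness is required given the interim decisions and the condition of Theorem 2 holds.

The results assume normal cell means, known variance, binding boundaries, and additive time trends common to all arms. They concern point estimation only. In particular, they make no claim about the type I error rate of Wald tests based on these estimators.

## Appendix A. Three lemmas

Let $\mu(\beta)=E_\beta y$ and $\langle y,y'\rangle=\sum n_{is}y_{is}y'_{is}/\sigma^2$. The coefficient of a cell $(a,s)$ of $B$ in $\tilde\theta^B_i$ is $n_{as}\mu_{as}(V^Be_i)/\sigma^2$.

A *residual direction for $B$* is a vector $d$, supported on the cells of $B$, with $\langle d,\mu(\beta)\rangle=0$ for all $\beta$. Adding $d$ to $y$ leaves $\tilde\beta^{B'}$ unchanged for every $B'\supseteq B$. With $\Lambda_d(y)=\exp(\langle d,y\rangle-\langle d,d\rangle/2)$, a change of variables gives, for all $\beta$,
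$$
E_\beta\, g(y+d)=E_\beta[g(y)\Lambda_d(y)]. \tag{7}
$$

**Lemma 1.** *As $d$ ranges over the residual directions for $B$, the vector $(X_\ell(d))_{\ell\in B}$ takes every value.*

*Proof.* For a look $\ell\in B$ of arm $j$ after period $s$, let $d_\ell$ have entries
$$
1/n_{js},\quad -1/n_{0s},\quad -1/n_{j,s+1},\quad 1/n_{0,s+1}
$$
in the four corresponding cells and zero elsewhere. This is a residual direction for $B$.

If look $m$ is held earlier than $\ell$, then $X_m(d_\ell)=0$. If it is held at the same time, then $X_m(d_\ell)=\omega_m(\mathbf 1\{m=\ell\}/n_{js}+1/n_{0s})$, where $\omega_m>0$ is the weight of period $s$ in $X_m$. Hence the matrix $(X_m(d_\ell))$ is block triangular. Each diagonal block is a positive diagonal matrix times a positive definite matrix, so it is nonsingular. ∎

Two consequences will be used. First, $\big((X_\ell)_{\ell\in\mathcal L},\tilde\beta^{\mathcal L}\big)$ has a nonsingular normal distribution. Second, if $\ell\in B$ and $j=j(\ell)$, then $X_\ell\ne\tilde\theta_j^B$, and so $V^B_{jj}<\sigma_\ell^2$.

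Put $h=V^\emptyset e_k$ and $w=\mu(h)$. Define
$$
N_\ell=\sum_{(i,s)\text{ released by }\ell}n_{is}w_{is}\{\bar y_{is}-\mu_{is}(\beta)\}/\sigma^2,\qquad N=\sum_{\ell\in\mathbf B}N_\ell .
$$
Each $N_\ell$ is centred, has variance free of $\beta$, and is independent of $\{\ell\in\mathbf B\}$.

**Lemma 2.** *(a) A look $\ell$ is informative if and only if $N_\ell\not\equiv0$. Moreover, $\tilde\theta^B_k=T_0$ if and only if $B$ contains no informative look, and then $V^Be_k=h$.*

*(b) If $T$ is unbiased and $\delta=T-T_0$, then*
$$
\operatorname{Var}T=V_0+E\delta^2-2E[\delta N]. \tag{8}
$$

*Proof.* (a) Add any cells to the guaranteed ones, and let $J=V^{-1}$ be the resulting information matrix. If $w$ vanishes on the added cells, then $Jh=e_k$, so the least squares estimator is still $T_0$. Conversely, if $V_{kk}=V_0$, then the estimator equals $T_0$, and (1) gives $Ve_k=h$. Thus $h'(J-J^\emptyset)h=0$, so $w$ vanishes on the added cells.

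(b) The score of $y$ in direction $h$ is $T_0-\theta_k+\sum_{\ell\in\mathcal L}N_\ell$. Differentiating $E_\beta\delta=0$ shows that $\delta$ is uncorrelated with this score. The variable $\delta\,\mathbf 1\{\ell\notin\mathbf B\}$ does not involve the cells released by $\ell$, so it is uncorrelated with $N_\ell$. Hence $\operatorname{Cov}(T_0,\delta)=-E[\delta N]$. ∎

**Lemma 3.** *(a) Every cell of arm $i$ in $B$ has a positive coefficient in $\tilde\theta_i^B$.*

*(b) Let $\ell$ be a look of arm $j$, let $M=M_\ell$, and suppose that $\sigma_\ell^2=V^M_{jj}$. Let $\mathcal S$ be the set of periods of arm $j$ before $\ell$. Then no other experimental arm has cells both in and outside $\mathcal S$. If, in addition, $M$ contains no informative look and $\ell$ is informative, then $V^M_{jk}\ne V^{\mathcal L}_{jk}$.*

*Proof.* (a) Write $V^Be_i=(u_1,\dots,u_K,-q_1,\dots,-q_S)$ and $u_0=0$. The equation $J^BV^Be_i=e_i$ has two consequences:

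- each $q_s$ is a weighted mean of the $u_a$ over the cells in period $s$, with positive weight on $u_0$;
- each $u_a$ with $a\ne0,i$ is a weighted mean of the $q_s$ over that arm's cells.

A positive maximum or negative minimum of these numbers therefore cannot occur at a $q_s$, and hence cannot occur at a $u_a$ with $a\ne i$. Since $u_i=V^B_{ii}>0$, all the numbers are nonnegative and $q_s<u_i$. The coefficient of $(i,s)$ is $n_{is}(u_i-q_s)/\sigma^2>0$.

(b) The hypothesis gives $X_\ell=\tilde\theta^M_j$. Compare coefficients, using the notation of (a) for $V^Me_j$. The control cells show that $q_s\neq0$ exactly for $s\in\mathcal S$. The cells of any other arm $a$ show that $u_a=q_s$ throughout that arm's periods. This proves the first claim.

Thus $J^M$ is block diagonal, with one block for $\mathcal S$ and its arms, and one for the rest. The cells outside $M$ have the form $(j,s)$ with $s\notin\mathcal S$. Now use the notation of (a) for $h=V^Me_k$, which is supported on a single block. On the cells outside $M$, either $w_{js}=u_j\ge0$ throughout, or $w_{js}=-q_s\le0$ throughout. Not all these values vanish, since $\ell$ is informative. Finally, $V^M-V^{\mathcal L}=V^M(J^{\mathcal L}-J^M)V^{\mathcal L}$ gives
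$$
V^M_{jk}-V^{\mathcal L}_{jk}=\sum_{(j,s)\text{ outside }M}w_{js}\,n_{js}\,\mu_{js}(V^{\mathcal L}e_j)/\sigma^2 .
$$
This is nonzero by (a). ∎

## Appendix B. Proofs of Theorems 1–3

**Proof of Theorem 1.** The event $A_B$ is determined by the cells of $B$. Therefore
$$
\nabla_\beta P(A_B)=E[\mathbf 1_{A_B}J^B(\tilde\beta^B-\beta)].
$$
Since $P(A_B)$ does not depend on the period effects, (2) follows. Summing over paths shows that the marginal bias is $\sum_j\partial_{\theta_j}E[V^{\mathbf B}_{jk}]$.

The vector $(X_\ell)$ is nonsingular normal, and $\partial_{\theta_j}$ is the sum of the derivatives with respect to the means of the statistics of arm $j$. As a function of $X_\ell$ alone, $V^{\mathbf B}_{jk}$ jumps by $V^{\mathbf B_\ell^+}_{jk}-V^{\mathbf B_\ell^-}_{jk}$ at $a_\ell$ and by the opposite amount at $b_\ell$. Integration by parts in $X_\ell$ gives (3). ∎

**Proof of Theorem 2.** Factor $p_B$ into the indicators $\mathbf 1\{t_{j(\ell)}\in I_\ell\}$ of the efficient looks and the joint probability for the other performed looks. The latter factor is Lipschitz in $t$, because each of its $\zeta_\ell$ has a bounded density.

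If the stated condition holds, the indicators are constant along $v$. Gaussian integration by parts (Stein's identity) then gives
$$
E[(\tilde\theta_k^B-\theta_k)p_B(\tilde\beta^B)]=E[\partial_vp_B(\tilde\beta^B)].
$$
Since $\partial_vp_B=0$ almost everywhere on $\{p_B=0\}$, the estimator (4) is conditionally unbiased. Given $A_B$, the statistic $\tilde\beta^B$ is complete and sufficient, so the Lehmann–Scheffé theorem gives optimality.

Conversely, let $T$ be conditionally unbiased, and put $g(t)=E[(\tilde\theta_k^B-T)\mathbf 1_{A_B}\mid\tilde\beta^B=t]$. Then
$$
E_\beta\, g(\tilde\beta^B)=E_\beta[(\tilde\theta^B_k-\theta_k)p_B(\tilde\beta^B)]\quad\text{for all }\beta .
$$
By uniqueness of Laplace transforms, the distributional derivative of $p_B$ along $v$ is the locally integrable function $g$. So $p_B$ has no jumps on almost every line parallel to $v$.

Suppose that an efficient look $\ell$ of arm $j$ has $v_j=V_{jk}^B\ne0$, and let $c$ be a finite endpoint of $C_\ell$. These lines cross the hyperplane $t_j=c$, where $p_B$ jumps by the product of its remaining factors. The mean of that product given $\tilde\theta_j^B=c$ is
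$$
P(X_m\in I_m\text{ for all other performed }m\mid X_\ell=c),
$$
which is positive by Lemma 1. The jump is thus nonzero on a set of positive measure, a contradiction. ∎

**Proof of Theorem 3.** By sufficiency, $\hat\theta_k^M$ does not depend on $\beta$. It is unbiased, with variance $V_0-E\operatorname{Var}(T_0\mid\mathbf B,\tilde\beta^{\mathbf B})$. If some look is informative, $T_0$ is nondegenerate normal given $\tilde\beta^{\mathcal L}$. Also, $A_{\mathcal L}$ has positive conditional probability by Lemma 1. The subtracted term is therefore positive.

For any unbiased $T$, (8) gives $\operatorname{Var}T\ge V_0-EN^2$. For each arm with a look, send its effect to infinity on a side where its first look has a finite bound. Then $P(\ell\in\mathbf B)\to0$ for every $\ell$, and hence $EN^2\to0$. ∎

## Appendix C. Proof of Theorem 4

If no look is informative, then $T_0=\tilde\theta^{\mathcal L}_k$. This is the UMVUE even when all cells are observed. From now on, assume that some look is informative. The letter $C$ denotes positive constants that do not depend on $\beta$.

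### C.1 Sufficiency

Suppose that only arm $j$ has informative looks, that $\ell$ is the first of them, and that (i) holds. Write $M=M_\ell$ and $F=\{\ell\in\mathbf B\}$. Let $T$ be any minimax unbiased estimator, and put $\delta=T-T_0$.

We first show that $\delta=0$ almost surely off $F$. By (8) and the Cauchy–Schwarz inequality,
$$
E_\beta\delta^2\le4E_\beta N^2\le C\,P_\beta(F).
$$
Both $F$ and $\delta\mathbf 1_{F^c}$ are determined by the cells of $M$. For these cells, the likelihood ratio of $\beta=\lambda V^Me_j$ to $\beta=0$ is proportional to $\exp(\lambda\tilde\theta_j^M)$. By (i), this is $\exp(\lambda X_\ell)$. Hence
$$
E_0[\delta^2\mathbf 1_{F^c}e^{\lambda X_\ell}]\le C\,E_0[\mathbf 1\{X_\ell\in C_\ell\}e^{\lambda X_\ell}]\quad\text{for all real }\lambda .
$$
Letting $\lambda\to\pm\infty$ gives $\delta=0$ almost surely on $\{X_\ell\notin C_\ell\}$.

If arm $j$ stops before $\ell$, its last cell before $\ell$ is unobserved. Given all other cells, $X_\ell$ then falls outside $C_\ell$ with positive probability. So $\delta=0$ almost surely on that event as well.

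It follows that $E_\beta[\delta\mathbf 1_F]=0$ for all $\beta$. Completeness of $\tilde\beta^{\mathcal L}$ yields
$$
E[T\mid F,\tilde\beta^{\mathcal L}]=E[T_0\mid F,\tilde\beta^{\mathcal L}]=:\psi^*. \tag{9}
$$
By Jensen's inequality, $T$ has at least the variance of $T^*=T_0\mathbf 1_{F^c}+\psi^*\mathbf 1_F$. The statistic $T^*$ is unbiased and has variance at most $V_0$.

To compute $\psi^*$, note that $T_0=\tilde\theta_k^M$ by Lemma 2(a). For each $m\in B_\ell$, (1) therefore gives
$$
\operatorname{Cov}\big(T_0-\tilde\theta_k^{\mathcal L},\,X_m-\tilde\theta_j^{\mathcal L}\big)=V^M_{jk}-V^{\mathcal L}_{jk}=:\gamma .
$$
Gaussian integration by parts, conditionally on $\tilde\beta^{\mathcal L}$, gives
$$
\psi^*=\tilde\theta^{\mathcal L}_k+\gamma\,(\log p)'(\tilde\theta_j^{\mathcal L}). \tag{10}
$$

Under (ii), the statistics $\tilde\theta_j^{\mathcal L}$ and $\tilde\theta_k^{\mathcal L}$ use only the cells of $B_\ell$, and they equal $\tilde\theta_j$ and $\tilde\theta_k$ on $F$. So $T^*$ is an estimator, it is best, and it has the form (5). Any unbiased estimator dominating it would itself be minimax, which is impossible. This proves (c) and sufficiency in (b).

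### C.2 Necessity

Let $T$ be a best minimax unbiased estimator, and put $\Delta(\beta)=V_0-\operatorname{Var}_\beta T$. We perturb $T$ by unbiased estimators of zero, as in the classical criterion for a UMVUE [17]. Here the perturbed estimators must also remain minimax, which requires a lower bound on $\Delta$.

**Step 1: a lower bound on $\Delta$.** Let $\ell$ be the first informative look of some arm $j$, and let $F=\{\ell\in\mathbf B\}$. Put
$$
R=\{T_0-E[T_0\mid F,\tilde\beta^{B_\ell}]\}\mathbf 1_F .
$$
Then $T_0-R$ is a minimax unbiased estimator with variance $V_0-ER^2$. Thus $\Delta\ge ER^2$.

Since $T_0\ne\tilde\theta_k^{B_\ell}$, some residual direction $d$ for $B_\ell$ has $T_0(d)=c\ne0$. Write $\mathbf X=(X_m)_{m\in B_\ell}$. After scaling $d$, choose a compact box $Q$ with nonempty interior such that $Q$ and $Q+\mathbf X(d)$ both lie in $\prod_{m\in B_\ell}C_m$.

If $\mathbf X(y)\in Q$, then $R(y+d)-R(y)=c$, so $R(y)^2+R(y+d)^2\ge c^2/2$. By (7),
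$$
2ER^2\ge E\big[\mathbf 1\{\mathbf X\in Q\}\{R(y)^2+R(y+d)^2\Lambda_{-d}(y)\}\big]
\ge\frac{c^2}{2}E\big[\mathbf 1\{\mathbf X\in Q\}\min(1,\Lambda_{-d})\big].
$$
Given $\mathbf X$, with its value in $Q$, the variable $\langle d,y\rangle$ is normal with fixed variance and mean $O(1+|\beta|)$. Moreover, $\operatorname{Cov}(X_m,X_\ell)=\sigma_\ell^2$ for $m\in B_\ell$. The likelihood ratio of $\mathbf X$ relative to $\theta_j=0$ is therefore $\exp\{(\theta_jX_\ell-\theta_j^2/2)/\sigma_\ell^2\}$. It follows that
$$
\Delta(\beta)\ge\exp\{-\theta_j^2/(2\sigma^2_\ell)-C(1+|\beta|)\}. \tag{11}
$$

Call a path $B$ *rich* if $V^B_{jj}<\sigma_\ell^2$ for at least one such pair $(j,\ell)$. Any path containing a rich path is rich. By Lemma 1, so is any path containing an informative look.

We have $\theta_j^2\le V^B_{jj}\,\beta'J^B\beta$, and $J^B$ is positive definite. Thus (11) implies that, for rich $B$ and any constant $C'$,
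$$
\exp\{-\tfrac12\beta'J^B\beta+C'(1+|\beta|)\}\le C\Delta(\beta)\quad\text{for all }\beta. \tag{12}
$$

**Step 2: permitted perturbations.** Let $\xi$ be an estimator with mean zero for all $\beta$ and
$$
E\xi^2+|\operatorname{Cov}(T_0,\xi)|\le C\Delta . \tag{13}
$$
We claim that $E_\beta[T\xi]=0$ for all $\beta$.

The minimax unbiased estimators form a convex set containing $T_0$. Optimality of $T$ gives $\operatorname{Cov}(T,T_0-T)\ge0$, and hence $\operatorname{Var}(T_0-T)\le\Delta$. By (13) and Cauchy–Schwarz, $|\operatorname{Cov}(T,\xi)|\le C\Delta$. Therefore $T+\varepsilon\xi$ is minimax unbiased for all sufficiently small $\varepsilon$ of either sign. Optimality of $T$ proves the claim.

**Step 3: $T$ is one fixed function on all rich paths.** By the Rao–Blackwell theorem, $T$ agrees almost surely on $A_{\mathcal L}$ with a function $\psi(y)$ of $\tilde\beta^{\mathcal L}$. We show by downward induction that $T=\psi$ almost surely on $A_B$ for every rich $B$.

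Let $B\neq\mathcal L$ be rich, and choose a look $m\notin B$ such that $B'=B\cup\{m\}$ is a path. By induction, $T=\psi$ almost surely on $F'=\{\mathbf B\supseteq B'\}$. Let $x$ denote the cell means of $B$. They determine both $A_B$ and $F'$.

By Lemma 1, each point of $A_B$ lies in an open ball $U$ in $x$-space that some residual direction $d$ for $B'$ translates into $F'$. For a bounded function $f$ of $x$ vanishing outside $U\cap A_B$, set
$$
\xi(y)=f(y)-f(y-d)\Lambda_d(y).
$$
This is an estimator, because its second term vanishes unless the cells of $B'$ are observed. By (7),
$$
E\xi=0,\qquad \operatorname{Cov}(T_0,\xi)=-T_0(d)\,Ef,\qquad E\xi^2\le2E\big[f(y)^2\{1+\Lambda_d(y+d)\}\big].
$$
Now $P_\beta(x\in U)\le\exp\{-\frac12\beta'J^B\beta+C(1+|\beta|)\}$. For $x\in U$, the conditional mean of $\Lambda_d(y+d)$ given $x$ is at most $e^{C(1+|\beta|)}$. So (12) implies (13).

Step 2, identity (7) and the invariance $\psi(y+d)=\psi(y)$ give
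$$
0=E_\beta[T\xi]=E_\beta[f(y)\{T(y)-T(y+d)\}]=E_\beta[f\,(T-\psi)]\quad\text{for all }\beta .
$$
By completeness, $E[f\,(T-\psi)\mid\tilde\beta^{\mathcal L}]=0$. Given $\tilde\beta^{\mathcal L}$, the function $\psi$ is constant, while $T\mathbf 1_{A_B}$ is a function of $x$. Let $f$ run through the indicators of rational boxes intersected with $U\cap A_B$. This gives $T=\psi$ almost surely on $U\cap A_B$. Countably many such balls cover $A_B$, which completes the induction.

We deduce that, for every rich $B$, *the function $\psi$ depends almost everywhere only on the cells of $B$.* To see this, let $e$ be supported outside those cells. Since neither $A_B$ nor $T\mathbf 1_{A_B}$ involves the other cells, $\psi(y+e)=\psi(y)$ for almost every $y\in A_B$. By Lemma 1, any $y$ can be moved into the interior of $A_B$ by a residual direction for $\mathcal L$, and such moves preserve $\psi$. The identity therefore holds for almost every $y$.

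**Step 4: only one arm has informative looks, and (i) holds.** The function $\psi$ cannot depend only on the cells of a path without informative looks. Otherwise, for every informative $\ell$, the variable
$$
(T-T_0)\mathbf 1\{\ell\in\mathbf B\}=(\psi-T_0)\mathbf 1\{\ell\in\mathbf B\}
$$
would be independent of $N_\ell$. Then (8) would give $\operatorname{Var}T\ge V_0$, contradicting (11).

By Step 3, any two rich paths must therefore share an informative look. If two different arms had first informative looks $\ell$ and $\ell'$, then $B_\ell$ and $B_{\ell'}$ would be disjoint rich paths. So only one arm $j$ has informative looks. Let $\ell$ be its first.

The path $M_\ell$ contains no informative look, so it is not rich. Thus $V^{M_\ell}_{jj}\ge\sigma_\ell^2$. The reverse inequality holds because $X_\ell$ is unbiased and uses only cells of $M_\ell$. This proves (i).

**Step 5: condition (ii) holds.** Section C.1 now applies up to (10). Since $T=\psi$ on $F=\{\ell\in\mathbf B\}$, equation (9) gives $\psi=\psi^*$ almost everywhere. By Step 3, the continuous function (10) depends only on the cells of $B_\ell$. Also, $\gamma\ne0$ by Lemma 3(b).

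Take a cell outside $B_\ell$, with coefficients $c_j$ and $c_k$ in $\tilde\theta_j^{\mathcal L}$ and $\tilde\theta_k^{\mathcal L}$. Then
$$
\lambda c_k+\gamma\{(\log p)'(t+\lambda c_j)-(\log p)'(t)\}=0\quad\text{for all }t,\lambda .
$$
If $c_j\ne0$, then $(\log p)'$ is affine. Being positive and bounded, $p$ is then constant or proportional to a normal density. We rule out both possibilities.

The differences $X_m-X_\ell$, $m\in B_\ell$, are independent of $(X_\ell,\tilde\theta_j^{\mathcal L})$. Hence $p$ is the convolution of $\rho(z)=P(F\mid X_\ell=z)$ with the nondegenerate normal density of $X_\ell-\tilde\theta_j^{\mathcal L}$. Since $\rho$ vanishes on a half-line, $p$ tends to zero on that side and is not constant. If $p$ were proportional to a normal density, then $\rho$ would be integrable. Taking Fourier transforms would show that $\rho$ is also proportional to a normal density, which is impossible.

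Thus $c_j=0$, and then $c_k=0$. Both estimators use only the cells of $B_\ell$, which gives (ii). By Lemma 3(a), arm $j$ has no cells outside $B_\ell$. So $\ell$ is its last look, and hence the only informative one. This completes (b).

Finally, suppose that a UMVUE exists. It is a best minimax unbiased estimator, and it is uncorrelated with every mean-zero estimator, whether or not (13) holds. Step 3 then applies to every path, including $\emptyset$. So $\psi$ depends only on the guaranteed cells, contradicting the first assertion of Step 4. This proves (a). ∎

## Appendix D. Proof of Proposition 5

Work conditionally on $F$. Then $U=(X-\theta_1)/\sqrt{v_1}$ is a truncated standard normal variable with variance $\kappa$. Observing $\tilde\theta_1$ is equivalent to observing $\sqrt r\,U+\varepsilon$, where $\varepsilon$ is an independent standard normal variable. Put
$$
H_r=\operatorname{Var}(U\mid\sqrt r\,U+\varepsilon),\qquad m(r)=EH_r .
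$$
We have $D-\tilde\theta_2=-\varrho(v_1+v_2)(X-\tilde\theta_1)/v_1$, and $D$ is independent of $F$. By (1) and the variance decomposition for $\hat\theta_2=E[D\mid F,\tilde\beta^{\mathcal L}]$,
$$
\operatorname{Var}D-\operatorname{Var}(\hat\theta_2\mid F)=\frac{\varrho^2(v_1+v_2)^2}{v_1}\,m(r)=G\,(1+r)\,m(r).
$$
Comparison with the best linear predictor of $U$ gives $m(r)\le\kappa/(1+\kappa r)$. This is the upper bound.

For the lower bound we use the variance-decay argument familiar from stochastic localization [19]. For an input with finite moments, $m$ is continuous on $[0,\infty)$ and satisfies $m'(r)=-EH_r^2$ for $r>0$ [18]. The conditional law of $U$ is a normal law of variance $1/(1+r)$ truncated to an interval. Such truncation does not increase the variance, so $H_r\le1/(1+r)$. Hence $m'(r)\ge-m(r)/(1+r)$, and $(1+r)m(r)\ge m(0)=\kappa$.

By Section C.1, every unbiased estimator whose variance never exceeds $\operatorname{Var}D$ equals $D$ off $F$. It is therefore conditionally unbiased on $F$. By Theorem 2, its conditional variance is at least that of $\hat\theta_2$, so the upper bound applies to it too. ∎
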